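\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{A sharp condition for the global stability of traveling waves for $(1+1)$-dimensional systems of quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

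\begin{document}
\maketitle

\begin{abstract}
Cha and Shao proved that large, rapidly decaying traveling waves of $(1+1)$-dimensional quasilinear wave systems with a null structure are stable under perturbations that are small in a weighted Sobolev space. We prove stability and scattering without weights. The first derivatives of the wave and of the perturbation need only have summable local $H^1$ norms and lie uniformly locally in the Besov space $B^{3/2}_{2,1}$. The summability condition is also necessary: we construct one system in which every smooth profile with bounded derivatives that violates it has arbitrarily small perturbations that blow up. In particular, the $W^{1,1}$ theory of strictly hyperbolic systems does not extend to this class.
\end{abstract}

\section{Introduction}

On the half-plane $\{(t,x):t\ge0\}$ we use the null coordinates and vector fields
\begin{equation}
\xi=\frac{t+x}{2},\qquad \eta=\frac{t-x}{2},\qquad \partial_\xi=\partial_t+\partial_x,\qquad \partial_\eta=\partial_t-\partial_x .
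\end{equation}
We study the following system for an $\R^n$-valued function $v$:
\begin{equation}\label{system}
v_{\xi\eta}=A_1(v_\xi,v_\eta)v_{\xi\eta}+A_2(v_\xi,v_\eta)v_{\eta\eta}+A_3(v_\xi,v_\eta)v_{\xi\xi}+F(v_\xi,v_\eta).
\end{equation}
We call it \emph{admissible} if the $A_i$ are smooth symmetric matrices, $F$ is smooth, and
\begin{equation}\label{null}
A_1(0,0)=0,\qquad A_2(0,q)=0,\qquad A_3(p,0)=0,\qquad F(p,0)=F(0,q)=0
\end{equation}
for all $p,q\in\R^n$. Every traveling wave $f(\xi)$ solves an admissible system. We perturb it by setting
\begin{equation}\label{data}
v=f(\xi)+u,\qquad u|_{t=0}=u_0,\qquad u_t|_{t=0}=u_1,
\end{equation}
and we assume that, for some $0<\lambda\le1$ and all $\xi\in\R$,
\begin{equation}\label{hyp}
I-A_1(f'(\xi),0)-A_2(f'(\xi),0)\ge\lambda I,\qquad I-A_1(f'(\xi),0)\ge\lambda I .
\end{equation}

This is the setting of Cha and Shao \cite[Theorem 1.2]{CS}. Writing $\langle x\rangle=(1+x^2)^{1/2}$, they obtain a global classical solution when, for some $\delta>0$,\footnote{The condition on $f$ is the one introduced for, and used in, the proof of their quasilinear theorem. Its statement in the 2020 preprint refers back to the weaker condition of their semilinear theorem.}
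\begin{equation}\label{CS}
\sup_{x}\,\langle x\rangle^{3+3\delta}\sum_{k=1}^4|f^{(k)}(x)|<\infty,\qquad \|\langle x\rangle^{1+\delta}(u_0',u_1)\|_{H^2}\ \text{ is small}.
\end{equation}
Our aim is to find the exact decay condition for stability, and to lower the regularity to the threshold of the Sobolev scale.

\subsection{Stability}

Let $I_l=(l,l+1)$, $\tau_yg(x)=g(x-y)$, and $\|g\|_{\ul}=\sup_{z\in\R}\|g\|_{L^2(z,z+1)}$. The letter $h$ always denotes a dyadic number in $\{1,\frac12,\frac14,\dots\}$. Define
\[
\|g\|_{\ell^1H^1}=\sum_{l\in\mathbb Z}\|g\|_{H^1(I_l)},\qquad \Delta_h(g)=h^{-1/2}\sup_{0\le y\le h}\|g-\tau_yg\|_{\ul},
\]
and let $X$ be the space with norm
\begin{equation}
\|g\|_X=\|g\|_{\ell^1H^1}+\sum_h\Delta_h(g').
\end{equation}
The last sum asks for no decay. It is finite when $g$ lies in a uniformly local version of $B^{3/2}_{2,1}$, for instance when $g''$ is bounded. In particular,
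\begin{equation}\label{embed}
\|g\|_X\le C\|g\|_{W^{3,1}},\qquad
\|g\|_X\le C\Big(\|\langle x\rangle^{\gamma}g\|_{H^1}+\sup_z\|g\|_{H^s(z,z+1)}\Big)\quad\text{for }\gamma>\tfrac12,\ s>\tfrac32 .
\end{equation}

\begin{thm}\label{main}
Let \eqref{system} be admissible, and let $f'\in X$ satisfy \eqref{hyp}. There are $\eps_0,C>0$, depending only on the system, on $\lambda$, and on an upper bound for $\|f'\|_X$, such that if
\begin{equation}\label{small}
\|u_0'\|_X+\|u_1\|_X\le\eps,\qquad 0<\eps\le\eps_0,
\end{equation}
then \eqref{system}, \eqref{data} has a unique solution $v\in C^2([0,\infty)\times\R)$. It has the following properties.
\begin{enumerate}
\item[\rm(i)] We have $\sup_{t}\|u_\xi(t)\|_X\le C$ and
\[
\sup_{t\ge0}\big(\|u_\eta(t)\|_X+\|u_\xi(t)\|_{L^1}+\|u_\xi(t)\|_{L^\infty}\big)+\|u_{\xi\eta}\|_{L^1([0,\infty)\times\R)}\le C\eps .
\]
\item[\rm(ii)] For fixed $f$, $\sup_t\|u_\xi(t)\|_X\to0$ as $\eps\to0$, uniformly over the data satisfying \eqref{small}.
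\item[\rm(iii)] There are profiles $f_\infty,g_\infty$ with $f_\infty',g_\infty'\in X$ such that
\[
\lim_{t\to\infty}\big(\|v_\xi(t)-f_\infty'(\xi)\|_X+\|v_\eta(t)-g_\infty'(\eta)\|_X\big)=0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
In place of \eqref{CS}, it is thus enough that $|f'|+|f''|\le C\langle x\rangle^{-1-\delta}$ and that $f'''$ be bounded. By \eqref{embed}, the weight on the perturbation drops from $1+\delta$ to $\frac12+\delta$ and is not needed on the top derivatives, and the Sobolev exponent drops from $2$ to $\frac32+\delta$.
\end{rem}

\subsection{Instability}

The condition $f'\in\ell^1H^1$ cannot be weakened at all within the admissible class.

\begin{thm}\label{converse}
There is an admissible system, with $n=8$, that has the following property. Let $\phi\in C^\infty(\R;\R)$ be any function such that $\phi',\phi''$ are bounded and $\phi'\notin\ell^1H^1$. Then $f=(\phi,0,\dots,0)$ satisfies \eqref{hyp}, and there are data with $u_0',u_1\in C_c^\infty$, arbitrarily small in $X$, for which \eqref{system}, \eqref{data} has no global $C^2$ solution.
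\end{thm}

\begin{cor}\label{iff}
Let $f:\R\to\R^n$ be smooth, with $f',f'',f'''$ bounded. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $f'\in\ell^1H^1$.
\item[\rm(b)] For every $k\ge0$ and every admissible system in $\R^{n+k}$ for which $(f,0)$ satisfies \eqref{hyp}, all perturbations of $(f,0)$ with $u_0',u_1$ sufficiently small in $X$ give global $C^2$ solutions.
\end{enumerate}
\end{cor}

Indeed, (a) gives $f'\in X$, so Theorem \ref{main} applies. If (a) fails, apply Theorem \ref{converse} to one component of $f$ and let the other components solve the free wave equation. The corollary concerns the whole admissible class; a particular system may need less.

\begin{rem}\label{example}
Fix, for the rest of the paper, a nonnegative $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. Let
\[
\phi'(x)=\sum_{l\ge3}\frac{\zeta\big((x-l)\log^2l\big)}{l\log^2l}.
\]
Then $\|\phi'\|_{H^1(I_l)}\simeq(l\log l)^{-1}$, so $\phi'\notin\ell^1H^1$. With the obvious notation, however, $\phi'$ belongs to $\ell^rH^k$ for all $r>1$ and all $k$, to $\ell^1H^\sigma$ for all $\sigma<1$, and to $\ell^1W^{1,r}$ for all $1\le r<2$. Theorem \ref{converse} applies to every small multiple of $\phi$. Hence none of the three indices in $\ell^1W^{1,2}$ can be relaxed, either for the wave or for perturbations of zero. In particular, data with $(u_0',u_1)$ arbitrarily small in $W^{1,1}\cap W^{1,\infty}$ can blow up when $f=0$.
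\end{rem}

Elementary examples show that the exponents in \eqref{embed} and the second condition in \eqref{hyp} are sharp as well.

\begin{prop}\label{easy}
In each of the following cases there are an admissible system, a profile with $f'\in C_c^\infty$, and data $u_0',u_1\in C_c^\infty$ of the stated kind for which no global $C^2$ solution exists.
\begin{enumerate}
\item[\rm(a)] \eqref{hyp} holds, and $u_0',u_1$ are supported in $[-2,2]$ and arbitrarily small in $H^{3/2}$.
\item[\rm(b)] $f=0$, and $\langle x\rangle^{1/2}(u_0',u_1)$ is arbitrarily small in any given $H^k$.
\item[\rm(c)] The first condition in \eqref{hyp} holds, $I-A_1(f',0)\ge0$, and the data tend to zero in $C_c^\infty$.
\end{enumerate}
\end{prop}

\subsection{Previous Results}

Waves on the line do not disperse, so global existence must come from the separation of waves with different speeds. Luli, Yang and Yu \cite{LYY} captured this with weighted energy estimates for small solutions of semilinear systems. Zha \cite{Zha} treated quasilinear systems and proved scattering in the energy norm. Cha and Shao \cite{CS} then reached large traveling waves. Theirs is the closest result to ours and, to our knowledge, the best previous one for general admissible systems. Coefficients that also depend on $v$ are allowed in \cite{Zha} and discussed in \cite{CS}; we do not consider them.

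More is known when one can integrate along characteristics. For strictly hyperbolic first-order systems that are linearly degenerate, or weakly so, Bressan \cite{Bressan} and Zhou \cite{Zhou04} proved global existence of $C^1$ solutions under smallness conditions of $W^{1,1}$ type. Liu and Qu \cite{LQ} proved stability of traveling waves for strictly hyperbolic systems. Abbrescia and Wong \cite{AW} treated a class of scalar variational wave equations, with $C^2$ profiles and perturbations decaying like $\langle x\rangle^{-1-\delta}$. These methods do not apply to \eqref{system} in general, since its characteristic speeds may cross. Remark \ref{example} shows that the $W^{1,1}$ conclusion itself then fails. This is a one-dimensional relative of the failure of $BV$ estimates in several dimensions \cite{Rauch}. For stability, and for linear instability by geometric optics, of plane waves in higher dimensions, see Anderson and Zbarsky \cite{AZ}.

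\subsection{Main Features}

The $2n$ speeds of \eqref{system} form two separated groups of $n$. We split the first and second derivatives of $v$ accordingly into $V_-$ and $V_+$, in a block version of John's wave decomposition \cite{John}. No $L^1$ estimate for $V_\pm$ is available. Instead we take integrable, slowly varying envelopes $m_\pm$ of the data and use
\[
|V_\pm|\le m_\pm+|V_\pm|^2/m_\pm .
\]
The right side is comparable to an energy density, and envelopes that make it integrable exist precisely for data in $\ell^1H^1$. The two densities obey a closed pair of inequalities, which we control by an interaction estimate. That estimate, Lemma \ref{interaction}, is a form of Glimm's interaction potential \cite{Glimm} and of Zhou's bilinear and div--curl estimates \cite{Zhou04,Zhou22}; we prove it with Alinhac's ghost weight \cite{Alinhac}. As in \cite{CS}, the small right-moving part is estimated before the large left-moving part.

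At top order we assume no decay, so the linear coupling between $\partial_xV_+$ and $\partial_xV_-$ is not integrable. We remove it by a normal form in the spirit of \cite{Shatah}.

The instability has three stages. A small right-moving wave spreads the profile so that its local $L^2$ norms are turned into local $L^1$ norms. The resulting large variation amplifies a short pulse, much as coefficients of unbounded variation do in \cite{CDGS}. The amplified pulse then forms a shock.

\subsection{Outline}

Section \ref{prelim} reduces \eqref{system} to a first-order system and collects the basic estimates. Theorem \ref{main} is proved in Section \ref{stab}. Theorem \ref{converse} and Proposition \ref{easy} are proved in Section \ref{instab}.

\section{Preliminaries}\label{prelim}

\subsection{Notations}

Fix a nonnegative $J\in C_c^\infty(0,1)$ with $\int J=1$, and put
\[
J_h(y)=h^{-1}J(y/h),\qquad g^h=J_h*g=\int_0^hJ_h(y)\,\tau_yg\,dy .
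\]
Translations and convolutions act in $x$ only. It will matter that only $y\ge0$ occurs. The tails of the $X$ norm are
\[
\cT_N(g)=\sum_{|l|\ge N}\|g\|_{H^1(I_l)}+\sum_{h\le2^{-N}}\Delta_h(g').
\]
Translations, and dilations by $2^{\pm1}$, change the $X$ norm by at most an absolute factor.

For $R\ge1$ and $r>0$, let
\begin{gather*}
\cK=\big\{p\in\R^n:\ |p|\le R,\ \ I-A_1(p,0)-A_2(p,0)\ge\tfrac\lambda2I,\ \ I-A_1(p,0)\ge\tfrac\lambda2I\big\},\\
\Omega_r=\{(p,q):\ \operatorname{dist}(p,\cK)<r,\ |q|<r\}.
\end{gather*}
The set $\cK$ is compact and contains $0$. Below we fix $r>0$ and $0<\kappa\le\frac12$, depending only on $R$, $\lambda$ and the system.

\subsection{Reduction to a First-Order System}

Set $p=v_\xi$, $q=v_\eta$, $U=(p,q)$ and $w=v_{\xi\eta}$. Then
\[
p_t-p_x=q_t+q_x=w,\qquad v_{\xi\xi}=w+2p_x,\qquad v_{\eta\eta}=w-2q_x .
\]
For small $r$, the matrix $D=I-A_1-A_2-A_3$ is positive definite on $\Omega_{2r}$. With $B_i=2D^{-1}A_i$, the system reads $w=B_3p_x-B_2q_x+D^{-1}F$, that is,
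\begin{equation}\label{first}
U_t+\cA(U)U_x=\begin{pmatrix}D^{-1}F\\ D^{-1}F\end{pmatrix},\qquad
\cA=\begin{pmatrix}-I-B_3&B_2\\-B_3&I+B_2\end{pmatrix}.
\end{equation}
Conversely, a $C^1$ solution of \eqref{first} satisfies $p_\eta=q_\xi$, so it comes from a $C^2$ solution of \eqref{system}.

For a constant $K$, let
\[
S=\begin{pmatrix}D+A_2&-A_2\\-A_2&A_2\end{pmatrix}+K\begin{pmatrix}A_3&-A_3\\-A_3&D+A_3\end{pmatrix}.
\]
The matrix $S\cA$ is symmetric: its diagonal blocks are linear combinations of $D,A_2,A_3$, and both off-diagonal blocks equal $A_2-KA_3$. On $\cK\times\{0\}$ we have $A_3=0$, $D>0$ and $D+A_2=I-A_1>0$. Hence $S$ is positive definite on $\Omega_{2r}$ if $K$ is large and then $r$ is small.

The standard local theory of symmetrizable systems \cite{Kato}, \cite[Chapter 2]{Majda} now gives the following. Data in $C_c^\infty$ with values in $\Omega_{2r}$ launch a smooth solution of \eqref{first} with finite speed of propagation. It can be continued as long as $U$ stays in a compact subset of $\Omega_{2r}$ and $U_x$ stays bounded.

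On $\cK\times\{0\}$ the matrix $\cA$ is block triangular, with diagonal blocks $-I$ and $-I+2D^{-1}(I-A_1)$. The eigenvalues of the second block are at least $-1+4\kappa$ for some $\kappa\in(0,\frac12]$. After decreasing $r$, the matrix $\cA$ has on $\Omega_{2r}$ exactly $n$ eigenvalues in $(-\infty,-1+\kappa]$ and $n$ in $[-1+3\kappa,\infty)$. The two spectral subspaces depend smoothly on $U$. For $q=0$ the first is $\R^n\times\{0\}$, and the second is a complement of it. So for small $r$ they are graphs, and
\[
\cA\mathcal R=\mathcal R\diag(\Lambda_-,\Lambda_+),\qquad \mathcal R=\begin{pmatrix}I&\beta\\ \alpha&I\end{pmatrix},
\]
with $\mathcal R$ invertible and $\alpha,\beta,\Lambda_\pm$ smooth in $U$. Since $B_3=0$ for $q=0$ and $B_2=0$ for $p=0$,
\begin{equation}\label{axes}
\alpha=0,\ \ \Lambda_-=-I\quad\text{if }q=0;\qquad \beta=0,\ \ \Lambda_+=I\quad\text{if }p=0 .
\end{equation}

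Let $\Sigma_-,\Sigma_+$ be the diagonal blocks of $\mathcal R^TS\mathcal R$, and let $(W_-,W_+)=\mathcal R^{-1}U_x$. Define
\begin{gather*}
V_-=(p,W_-),\qquad V_+=(q,W_+),\qquad V=(V_-,V_+),\\
L_\pm=\diag(\pm I,\Lambda_\pm),\qquad S_\pm=\diag(I,\Sigma_\pm),\qquad \cL_\pm=\partial_t+L_\pm(U)\partial_x .
\end{gather*}
Then $S_\pm$ is positive definite and $S_\pm L_\pm$ is symmetric. With $c_0=-1+2\kappa$,
\begin{equation}\label{gap}
\pm S_\pm(L_\pm-c_0I)\ge\kappa S_\pm .
\end{equation}

\begin{lem}\label{diag}
Smooth solutions of \eqref{first} with values in $\overline{\Omega}_r$ satisfy
\begin{equation}\label{Veq}
\cL_\pm V_\pm=N_\pm(V_-,V_+),
\end{equation}
where $N_\pm$ are smooth on $\R^{2n}\times\R^{2n}$ and $N_\pm(V_-,0)=N_\pm(0,V_+)=0$.
\end{lem}

\begin{proof}
The first $n$ components of $N_\pm$ are $w$. Differentiate \eqref{first} in $x$, substitute $U_x=\mathcal RW$, and eliminate $U_t$ by \eqref{first}. This gives \eqref{Veq}, with $N_\pm$ smooth in $(U,W)\in\Omega_{2r}\times\R^{2n}$.

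Any value $(p^0,W^0)$ of $V_-$ with $V_+=0$ is attained at the origin by the local solution $p=p^0+(x+t)W^0$, $q=0$. By \eqref{axes}, both left sides of \eqref{Veq} vanish for this solution. So $N_\pm(V_-,0)=0$. The solutions $p=0$, $q=q^0+(x-t)W^0$ give $N_\pm(0,V_+)=0$. Finally, multiply $N_\pm$ by a function of $U$ in $C_c^\infty(\Omega_{2r})$ that equals $1$ near $\overline\Omega_r$.
\end{proof}

We also use $\widetilde V_-=(p,p_x)$ and $\widetilde V_+=(q,q_x)$.

\begin{lem}\label{coeff}
Let $U$ be a smooth solution with $U\in\overline\Omega_r$ and $|V|\le M$. Then, with $C$ depending on $M$,
\begin{gather}
|N_\pm|\le C|V_-||V_+|,\qquad |L_\pm\mp I|+|\partial_xL_\pm|+|\partial_tS_\pm+\partial_x(S_\pm L_\pm)|\le C|V_\mp|,\label{coef}\\
|V_\pm|\le C|\widetilde V_\pm|,\qquad |V_\pm-\tau_yV_\pm|\le C|\widetilde V_\pm-\tau_y\widetilde V_\pm|+C|\widetilde V_\pm||\widetilde V_\mp-\tau_y\widetilde V_\mp| .\label{change}
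\end{gather}
The inequalities \eqref{change} also hold with $V$ and $\widetilde V$ interchanged.
\end{lem}

\begin{proof}
If a smooth function $g(a,b)$ vanishes for $a=0$, then $g$ and its $b$-derivatives are $O(|a|)$ on bounded sets. We apply this after cutting off in $U$ as above. It gives the bound for $N_\pm$. The change of variables $\widetilde V\mapsto V$ and its inverse are smooth, and by \eqref{axes}, $V_\pm=0$ if and only if $\widetilde V_\pm=0$. This gives \eqref{change} and its converse.

Next, $L_+-I$ vanishes for $p=0$, so it and its $x$-derivative are $O(|p|+|p_x|)=O(|V_-|)$. Moreover,
\[
\partial_tS_++\partial_x(S_+L_+)=\partial_\xi S_++\partial_x\big(S_+(L_+-I)\big),\qquad \partial_\xi U=(w+2p_x,w)=O(|V_-|).
\]
The other sign is treated in the same way, using $\partial_\eta U=(w,w-2q_x)$.
\end{proof}

\subsection{Some Estimates}

Fix $T>0$, and write $\iint$ for the integral over $[0,T]\times\R$. A \emph{$\pm$ current} is a pair $(e,e^\sharp)$ of $C^1$ functions on this strip such that
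\[
e\ge0,\qquad \pm(e^\sharp-c_0e)\ge\kappa e,
\]
and such that $e$, $e^\sharp$ and $\dv e:=\partial_te+\partial_xe^\sharp$ are dominated by an integrable function of $x$. We denote the current by $e$ and set
\[
[e]=\int e(0,x)\,dx+\iint\max(\dv e,0).
\]
Currents of one sign form a convex cone, on which $[\,\cdot\,]$ is subadditive and invariant under translation in $x$. Integrating $\dv e$ over a strip gives $\int e(t,x)\,dx\le[e]$. A $+$ current satisfies $e+e^\sharp\ge3\kappa e$, and integrating $\dv e$ to the left of a line $x+t=\mathrm{const}$ gives
\begin{equation}\label{flux}
3\kappa\int_0^Te(t,x-t)\,dt\le[e].
\end{equation}

\begin{lem}\label{interaction}
Let $\rho$ and $e$ be currents of opposite signs. Then
\begin{equation}\label{bilinear}
\iint\rho\,e\le \exp\big(\tfrac1{2\kappa}\big)\,[\rho]\,[e].
\end{equation}
If $[\rho]\le A$ and $\dv e+d\le K\rho e+s$, where $K\ge0$ is a constant and $d,s\ge0$ are functions, then
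\begin{equation}\label{gronwall}
[e]+\iint d\le2\Big(1+KA\exp\big(\tfrac{KA+1}{2\kappa}\big)\Big)\Big(\int e(0,x)\,dx+\iint s\Big).
\end{equation}
\end{lem}

\begin{proof}
We may assume $A>0$. Suppose that $\rho$ is a $-$ current; otherwise replace $\int_{-\infty}^x$ by $\int_x^\infty$ below. Let
\[
\Phi(t,x)=\int_{-\infty}^x\rho(t,x')\,dx'+\int_0^t\!\!\int_\R\max(-\dv\rho,0).
\]
Then $0\le\Phi\le[\rho]$, $\Phi_x=\rho$ and $\Phi_t\ge-\rho^\sharp$. Hence
\[
e\Phi_t+e^\sharp\Phi_x\ge(e^\sharp-c_0e)\rho-(\rho^\sharp-c_0\rho)e\ge2\kappa\rho e .
\]
With $\nu=(K+A^{-1})/(2\kappa)$, the divergence of $\exp(-\nu\Phi)(e,e^\sharp)$ is therefore at most $\exp(-\nu\Phi)(s-A^{-1}\rho e)$. Integration yields
\[
\iint\rho\,e\le A\exp(\nu A)\Big(\int e(0,x)\,dx+\iint s\Big).
\]
Taking $K=0$, $d=0$ and $s=\max(\dv e,0)$ proves \eqref{bilinear}. In general, each of $[e]$ and $\iint d$ is at most $\int e(0,x)\,dx+\iint(K\rho e+s)$, which proves \eqref{gronwall}.
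\end{proof}

The next two lemmas are standard facts about Besov norms, in the form we need.

\begin{lem}\label{besov}
Let $\|\cdot\|$ be a norm on functions on $\R$ or on the strip, whose square is a finite sum of suprema of weighted integrals of $|g|^2$. Suppose that it is dominated by a multiple of the $L^\infty$ norm and that $\|\tau_yg\|\le2\|g\|$ for $0\le y\le1$. Then, for smooth compactly supported $g$ and dyadic $h_0\le1$,
\[
\sum_{h\le h_0}h^{-1/2}\sup_{0\le y\le h}\|g-\tau_yg\|\simeq\sum_{h\le h_0}h^{1/2}\|\partial_xg^h\|,
\]
with absolute constants.
\end{lem}

\begin{proof}
The identity $\partial_xg^h=\int J_h'(y)(\tau_yg-g)\,dy$ bounds the right side by the left. Conversely, $\|G-\tau_yG\|\le2y\|\partial_xG\|$ for smooth $G$, and
\[
g^{h/2}-g^h=\big(g^{h/2}-(g^{h/2})^h\big)-\big(g^h-(g^h)^{h/2}\big).
\]
Hence, for $0\le y\le h$,
\[
\|g-\tau_yg\|\le3\|g-g^h\|+2h\|\partial_xg^h\|\le C\sum_{h'\le h}h'\|\partial_xg^{h'}\| .
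\]
Multiply by $h^{-1/2}$ and sum.
\end{proof}

\begin{lem}\label{Xfacts}
We have
\begin{equation}\label{sup}
\|g-g^{h_0}\|_{L^\infty}\le C\sum_{h\le h_0}\Delta_h(g),\qquad \|g\|_{L^\infty}\le C\|g\|_{\ul}+C\sum_h\Delta_h(g).
\end{equation}
The space $C_c^\infty$ is dense in $X$. If a sequence $g_\nu$ is bounded in $X$, tends to $0$ in $L^1$, and satisfies $\lim_{N\to\infty}\limsup_\nu\cT_N(g_\nu)=0$, then $g_\nu\to0$ in $X$.
\end{lem}

\begin{proof}
For \eqref{sup}, use $g^{h/2}-g^h=(g-g^h)^{h/2}-(g-g^{h/2})^h$ and $\|G^h\|_{L^\infty}\le Ch^{-1/2}\|G\|_{\ul}$.

Smooth cutoffs and mollifications of $g\in X$ converge to $g$ in $\ell^1H^1$. So each $\Delta_h$ of the derivative of the error tends to zero. It is dominated by $C\Delta_h(g')+Ch^{1/2}\|g\|_X$, and density follows.

For the last claim, put $\|g\|_*=\|g\|_{\ul}+\|g'\|_{\ul}$. Comparing $g$ with $g^h$ gives $\|g\|_*\le Ch^{-2}\|g\|_{L^1}+Ch^{1/2}\|g\|_X$ for every $h$, so $\|g_\nu\|_*\to0$. Now use $\|g\|_X\le C_N\|g\|_*+\cT_N(g)$.
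\end{proof}

\section{Proof of Theorem \ref{main}}\label{stab}

Put $\eps_-=1$, $\eps_+=\eps$ and $\omega(x)=1/\cosh x$. Given data $(p_0,q_0)$ for \eqref{first} with
\begin{equation}\label{pq}
p_0(\R)\subset\cK,\qquad \|p_0\|_X\le R,\qquad \|q_0\|_X\le2\eps,
\end{equation}
we define the envelopes
\[
m_\pm(x)=\sum_{l\in\mathbb Z}c_l^\pm\,\omega(x-l),\qquad c^-_l=\|p_0\|_{H^1(I_l)}+\delta_{l0},\qquad c_l^+=\|q_0\|_{H^1(I_l)}+\eps\delta_{l0}.
\]
In space-time expressions, $m_\pm$ stands for $m_\pm(x\mp t)$. The main step is the following estimate.

\begin{prop}\label{apriori}
There are $\eps_0,C>0$, depending only on $R$, $\lambda$ and the system, with the following property. If $p_0,q_0\in C_c^\infty$ satisfy \eqref{pq} with $0<\eps\le\eps_0$, then the solution of \eqref{first} is global, takes values in $\overline\Omega_r$, and satisfies $|U_t|+|U_x|\le C$. Moreover, for every dyadic $h_0\le1$,
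\begin{gather}
\|w\|_{L^1_{t,x}}+\sup_{t,x}|p(t,x)-p_0(x+t)|\le C\eps,\qquad \sup_t\int\frac{|\widetilde V_\pm|^2}{m_\pm}\,dx\le C\eps_\pm,\label{P1}\\
\sum_h\sup_t\Delta_h(q_x)\le C\eps,\qquad \sum_{h\le h_0}\sup_t\Delta_h(p_x)\le C\Big(\sum_{h\le h_0}\Delta_h(p_0')+h_0^{1/2}+\eps\Big).\label{P2}
\end{gather}
\end{prop}

We prove it by a bootstrap argument. Assume that on $[0,T]\times\R$
\begin{equation}\label{boot}
U\in\overline\Omega_r,\qquad |V|\le M .
\end{equation}
A further parameter $\mu\ge1$ will appear. Constants $C_0$ depend only on $R$, $\lambda$ and the system. Constants $C$ may also depend on $M$, and constants $C_\mu$ on both $M$ and $\mu$. None depends on $T$, $h$ or $\eps$. The parameters are fixed in the order $M$, $\mu$, $\eps_0$.

By \eqref{sup} we have $|V(0)|\le C_0$, so \eqref{change} holds at $t=0$ with a constant $C_0$. Therefore
\begin{equation}\label{initial}
\int\frac{|V_\pm(0)|^2}{m_\pm}\,dx+\|V_\pm(0)\|_{L^\infty}+\sum_h\Delta_h(V_\pm(0))\le C_0\eps_\pm .
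\end{equation}
Also $m_\pm>0$, $|m_\pm'|\le m_\pm$, and $\sum_lc_l^\pm+\|m_\pm\|_{L^1}+\|m_\pm\|_{L^\infty}\le C_0\eps_\pm$.

\subsection{Low-Order Energy Estimates}

Let $\varphi>0$ satisfy $|\varphi'|\le\varphi$, and let $Y$ be smooth and compactly supported in the strip. By \eqref{gap},
\[
e=\varphi(x\mp t)\,Y^TS_\pm Y,\qquad e^\sharp=\varphi(x\mp t)\,Y^TS_\pm L_\pm Y
\]
is a $\pm$ current. Its divergence is
\[
2\varphi Y^TS_\pm\cL_\pm Y+\varphi Y^T\big(\partial_tS_\pm+\partial_x(S_\pm L_\pm)\big)Y+\varphi'Y^TS_\pm(L_\pm\mp I)Y .
\]
So \eqref{coef} gives
\begin{equation}\label{energy}
\dv e\le C|V_\mp|\,e+C_0\,\varphi\,|Y||\cL_\pm Y| .
\end{equation}

The pair $(m_\pm,\pm m_\pm)$ is a divergence-free $\pm$ current. We add to it the current above, with $\varphi=1/m_\pm$ and $Y=V_\pm$, and obtain a $\pm$ current with density
\[
\rho_\pm=m_\pm+\frac{V_\pm^TS_\pm V_\pm}{m_\pm}.
\]
It satisfies
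\begin{equation}\label{rho}
|V_\pm|+\frac{|V_\pm|^2}{m_\pm}\le C_0\rho_\pm,\qquad \int\rho_\pm(0,x)\,dx\le A\eps_\pm,
\end{equation}
where $A$ is a constant of type $C_0$. By \eqref{Veq}, \eqref{coef} and \eqref{energy},
\begin{equation}\label{closed}
\dv\rho_\pm\le C\rho_+\rho_- .
\end{equation}

Suppose that $[\rho_-]\le2A$ on a strip of height $T'\le T$. Then \eqref{gronwall} gives $[\rho_+]\le C\eps$ there. In turn, \eqref{closed} and \eqref{bilinear} give $[\rho_-]\le A+C\eps\le\frac32A$ for small $\eps_0$. By continuity in $T'$, we conclude that on the whole strip
\begin{equation}\label{low}
[\rho_-]\le C_0,\qquad [\rho_+]+\iint\rho_+\rho_-\le C\eps .
\end{equation}

Since $|w|\le C\rho_+\rho_-$, we get $\iint|w|\le C\eps$. Since also $p_t-p_x=w$ and $|w|\le C\rho_+$, the bound \eqref{flux} gives $|p(t,x)-p_0(x+t)|\le C\eps$. Together with \eqref{rho} and Lemma \ref{coeff}, this proves \eqref{P1} on $[0,T]$.

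\subsection{Top-Order Energy Estimates}

\subsubsection{The Norms}

Let $\mu_+=\mu$ and $\mu_-=0$. For $z\in\R$ set
\[
\omega_z^\pm(t,x)=\omega(x\mp t-z)\exp\Big(-\mu_\pm\int_{-\infty}^{x+t}m_-(x')\,dx'\Big)\le1,
\]
and define
\[
\|Y\|_\pm^2=\sup_{z,t}\int\omega_z^\pm|Y|^2\,dx+\sup_{z,\rho}\iint\rho\,\omega_z^\pm|Y|^2+\mu_\pm\sup_z\iint m_-\omega_z^\pm|Y|^2 .
\]
Here $\rho$ runs over all $\mp$ currents with $[\rho]\le1$. The exponential factor is nonincreasing in $x$, and $|m_-'|\le m_-$. Hence $\|\tau_yY\|_\pm\le2\|Y\|_\pm$ for $0\le y\le1$, whatever the value of $\mu$, and Lemma \ref{besov} applies to both norms. The top-order energies are
\[
E_\pm=\|V_\pm\|_\pm+\sum_hh^{1/2}\|\partial_xV_\pm^h\|_\pm .
\]
They are finite, since $V$ is smooth and compactly supported.

By \eqref{rho} we have $|V_\pm|^2\le C_0\eps_\pm\rho_\pm$. So \eqref{bilinear} and \eqref{low} give
\begin{equation}\label{zero}
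\|V_-\|_-\le C_0,\qquad \|V_+\|_+\le C_\mu\eps .
\end{equation}
The exponential factor in $\omega_z^+$ is at least $\exp(-C_0\mu)$. Thus Lemma \ref{besov} and \eqref{sup} give
\begin{equation}\label{Linf}
\|V_-\|_{L^\infty}\le C_0E_-,\qquad \|V_+\|_{L^\infty}\le C_\mu E_+ .
\end{equation}

\begin{lem}\label{linear}
For smooth compactly supported $Y$,
\[
\|Y\|_\pm^2\le C_\pm\Big(\|Y(0)\|_{\ul}^2+\sup_z\iint\omega_z^\pm|Y||\cL_\pm Y|\Big),
\]
where $C_-$ is of type $C_0$ and $C_+$ is of type $C$. In particular, neither depends on $\mu$.
\end{lem}

\begin{proof}
Take the current $e=\omega_z^\pm Y^TS_\pm Y$, $e^\sharp=\omega_z^\pm Y^TS_\pm L_\pm Y$. The exponential factor contributes $-\mu_\pm m_-(e+e^\sharp)$ to its divergence. So \eqref{energy} and \eqref{rho} give
\[
\dv e+3\kappa\mu_\pm m_-e\le C\rho_\mp e+C_0\,\omega_z^\pm|Y||\cL_\pm Y| .
\]
Apply \eqref{gronwall}, and then \eqref{bilinear} for the middle term of the norm. By \eqref{low}, the product $KA$ in \eqref{gronwall} is at most $C$ for the upper sign, and at most $C\eps\le1$ for the lower sign.
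\end{proof}

\subsubsection{The Normal Form}

Fix $h$, and define the functions
\[
a_\pm=|V_\pm|+\Big(\frac1h\int_0^h|\tau_yV_\pm|^2dy\Big)^{1/2},\qquad
b_\pm=a_\pm+\frac1h\Big(\frac1h\int_0^h|\tau_yV_\pm-V_\pm|^2dy\Big)^{1/2}.
\]
Then $a_\pm\le2M$, $hb_\pm\le2a_\pm$, $|V_\pm^h|\le C_0a_\pm$ and $|\partial_xV_\pm^h|\le C_0b_\pm$. By Lemma \ref{besov},
\begin{equation}\label{ab}
\|a_\pm\|_\pm\le3\|V_\pm\|_\pm,\qquad \sum_hh^{1/2}\|b_\pm\|_\pm\le C_0E_\pm .
\end{equation}

Let $\Gamma_\pm$ be the Jacobian matrix of $N_\pm$ with respect to $V_\mp$, evaluated at $V^h$. The spectra of $L_+$ and $L_-$ are disjoint. So the equation
\begin{equation}\label{sylvester}
L_\pm\Theta_\pm-\Theta_\pm L_\mp=\Gamma_\pm
\end{equation}
has a unique solution $\Theta_\pm$, which is linear in $\Gamma_\pm$ with coefficients smooth in $U$. We set
\[
Y_\pm=\partial_xV_\pm^h-\Theta_\pm V_\mp^h .
\]

\begin{lem}\label{normal}
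We have
\[
|\Theta_\pm V_\mp^h|\le Ca_+a_-,\qquad |\cL_\pm Y_\pm|\le C\big(a_\mp b_\pm+a_+a_-b_\mp\big).
\]
\end{lem}

\begin{proof}
The two signs are symmetric, so we take the upper one. For $i=0,1$, \eqref{Veq} gives
\[
\cL_+\partial_x^iV_+^h=J_h^{(i)}*N_++R_i,\qquad R_i=\int J_h^{(i)}(y)\,(L_+-\tau_yL_+)\,\tau_y\partial_xV_+\,dy .
\]
Write $\tau_y\partial_xV_+=-\partial_y(\tau_yV_+-V_+)$ and integrate by parts:
\[
R_i=\int\Big[J_h^{(i+1)}(y)(L_+-\tau_yL_+)+J_h^{(i)}(y)\,\tau_y\partial_xL_+\Big](\tau_yV_+-V_+)\,dy .
\]
By \eqref{coef}, $|\tau_y\partial_xL_+|\le C|\tau_yV_-|$ and $|L_+-\tau_yL_+|\le Cha_-$ for $0\le y\le h$. The Cauchy--Schwarz inequality gives $|R_i|\le Ch^{1-i}a_-b_+$, and also $|J_h*N_+|\le Ca_+a_-$. The case $i=0$ and its mirror image show that
\begin{equation}\label{LVh}
|\cL_\pm V_\pm^h|\le Ca_+a_-,\qquad |\partial_tV_\pm^h|+|\partial_xV_\pm^h|\le Cb_\pm .
\end{equation}

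Since $\int J_h'=0$,
\[
J_h'*N_+-\Gamma_+\partial_xV_-^h=\int J_h'(y)\Big[N_+(\tau_yV)-N_+(V^h)-\Gamma_+(\tau_yV_--V_-^h)\Big]dy .
\]
By Lemma \ref{diag}, on bounded sets
\begin{equation}\label{Nder}
|\partial_{V_+}N_+|\le C|V_-|,\qquad |\partial_{V_-}N_+|+|\partial^2_{V_-}N_+|\le C|V_+| .
\end{equation}
Insert $N_+(\tau_yV_-,V_+^h)$ in the bracket and use Taylor's formula. The bracket is then bounded by
\[
C|\tau_yV_-||\tau_yV_+-V_+^h|+C|V_+^h||\tau_yV_--V_-^h|^2 .
\]
The root mean square of $\tau_yV_\pm-V_\pm^h$ over $0\le y\le h$ is at most $Chb_\pm$. Using $hb_-^2\le2a_-b_-$ and the bound for $R_1$, we obtain
\begin{equation}\label{LdV}
|\cL_+\partial_xV_+^h-\Gamma_+\partial_xV_-^h|\le C(a_-b_++a_+a_-b_-).
\end{equation}

Finally, \eqref{sylvester} implies
\[
\cL_+(\Theta_+V_-^h)=\Gamma_+\partial_xV_-^h+(\partial_t\Theta_++L_+\partial_x\Theta_+)V_-^h+\Theta_+\cL_-V_-^h .
\]
By \eqref{Nder}, \eqref{LVh} and $|U_t|+|U_x|\le C$,
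\[
|\Theta_+|\le Ca_+,\qquad |\partial_t\Theta_+|+|\partial_x\Theta_+|\le C(b_++a_+b_-).
\]
So the last two terms in the identity are bounded by the right side of \eqref{LdV}. The term $\Gamma_+\partial_xV_-^h$ cancels in $\cL_+Y_+$.
\end{proof}

\subsubsection{Estimates for $E_+$ and $E_-$}

The averaged current $\bar\rho_\pm=\rho_\pm+h^{-1}\int_0^h\tau_y\rho_\pm\,dy$ satisfies
\begin{equation}\label{bar}
[\bar\rho_\pm]\le C\eps_\pm,\qquad a_\pm+\frac{a_\pm^2}{m_\pm}\le C_0\bar\rho_\pm,\qquad a_\pm^2\le C_0\eps_\pm\bar\rho_\pm .
\end{equation}
This follows from \eqref{rho}, \eqref{low} and $|m_\pm'|\le m_\pm$. In addition,
\[
a_-\le\mu^{1/2}m_-+\mu^{-1/2}\frac{a_-^2}{m_-}\le C_0\mu^{-1/2}(\mu m_-+\bar\rho_-).
\]
For the first error term in Lemma \ref{normal}, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{err1}
\iint\omega_z^+|Y_+|a_-b_+\le C\mu^{-1/2}\|Y_+\|_+\|b_+\|_+,\qquad
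\iint\omega_z^-|Y_-|a_+b_-\le C\eps\|Y_-\|_-\|b_-\|_- .
\end{equation}

For the second error term, note that $m_\mp\le C_\mu\sum_lc_l^\mp\omega_l^\mp$. By \eqref{bar},
\[
\iint m_\mp a_\pm^2b_\mp^2\le C_\mu\eps_\pm\sum_lc_l^\mp\iint\bar\rho_\pm\,\omega_l^\mp b_\mp^2\le C_\mu\eps_\mp\eps_\pm^2\|b_\mp\|_\mp^2 .
\]
Since $\eps_+\eps_-=\eps$, it follows that
\begin{equation}\label{err2}
\begin{split}
\iint\omega_z^\pm|Y_\pm|a_+a_-b_\mp&\le\Big(\iint\frac{a_\mp^2}{m_\mp}\,\omega_z^\pm|Y_\pm|^2\Big)^{1/2}\Big(\iint m_\mp a_\pm^2b_\mp^2\Big)^{1/2}\\
&\le C_\mu\eps\|Y_\pm\|_\pm\|b_\mp\|_\mp .
\end{split}
\end{equation}

It remains to bound the correction $\Theta_\pm V_\mp^h$. At $t=0$ it is at most $C\eps$ pointwise, by \eqref{initial}. By \eqref{zero}, \eqref{Linf} and \eqref{ab},
\[
\|a_+a_-\|_+\le C_\mu\eps,\qquad \|a_+a_-\|_-\le C_\mu E_+ .
\]
We apply Lemma \ref{linear} to $Y_\pm$ and use Lemma \ref{normal}, \eqref{err1} and \eqref{err2}. For every $h$ this gives
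\begin{align}
\|\partial_xV_+^h\|_+&\le C\|\partial_xV_+^h(0)\|_{\ul}+C\mu^{-1/2}\|b_+\|_++C_\mu\eps\big(1+\|b_-\|_-\big),\label{hplus}\\
\|\partial_xV_-^h\|_-&\le C_0\|\partial_xV_-^h(0)\|_{\ul}+C_\mu\eps\big(1+\|b_-\|_-+\|b_+\|_+\big)+C_\mu E_+ .\label{hminus}
\end{align}
Multiply by $h^{1/2}$ and sum. By \eqref{initial}, \eqref{zero}, \eqref{ab} and Lemma \ref{besov},
\[
E_+\le C\mu^{-1/2}E_++C_\mu\eps(1+E_-),\qquad E_-\le C_0+C_\mu\eps(1+E_-)+C_\mu E_+ .
\]
Choose $\mu$ so that $C\mu^{-1/2}\le\frac12$, and then take $\eps_0$ small. We obtain
\begin{equation}\label{top}
E_-\le C_0,\qquad E_+\le C_\mu\eps .
\end{equation}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{Linf} and \eqref{top}, $|V_-|\le C_0$ and $|V_+|\le C_\mu\eps$. The constant $C_0$ does not depend on $M$, and we may assume that it also bounds $|V(0)|$. Take $M=2C_0+2$. For small $\eps_0$ we then have $|V|\le M/2$, and $U\in\Omega_{r/2}$ by \eqref{P1}. This improves \eqref{boot}. Hence the solution is global, and all the estimates hold for every $T$.

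Now $M$ and $\mu$ are fixed. Lemma \ref{besov} and \eqref{top} give $\sum_h\sup_t\Delta_h(V_\pm)\le C\eps_\pm$. Summing \eqref{hminus} with the factor $h^{1/2}$ over $h\le h_0$ only, we get
\[
\sum_{h\le h_0}\sup_t\Delta_h(V_-)\le C\sum_{h\le h_0}\Delta_h(V_-(0))+C\eps .
\]
These bounds imply \eqref{P2}, by \eqref{change}, its converse, and $\Delta_h(p_0)\le Ch^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The data for \eqref{first} are
\[
p_0(x)=f'(x/2)+u_1(x)+u_0'(x),\qquad q_0=u_1-u_0' .
\]
By Lemma \ref{Xfacts}, we can approximate them in $X$ by $(p_0^\nu,q_0^\nu)\in C_c^\infty$. Take $R$ large in terms of $\|f'\|_X$, and $\eps_0$ small. By \eqref{hyp}, the approximations satisfy \eqref{pq} for large $\nu$.

\emph{Existence.} The solutions $U^\nu$ from Proposition \ref{apriori} are uniformly bounded and Lipschitz. A subsequence converges locally uniformly, with weak-$*$ convergence of the derivatives, to a Lipschitz solution $U$ of \eqref{first}. The envelopes converge uniformly to those of $(p_0,q_0)$. By lower semicontinuity and Fatou's lemma, $U$ satisfies \eqref{P1} and \eqref{P2}.

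By \eqref{P2} and \eqref{sup}, the continuous functions $(U_x)^h=J_h'*U$ converge to $U_x$ uniformly in $(t,x)$. So $U_x$ is continuous, and by the equation so is $U_t$. This gives a global $C^2$ solution $v$.

\emph{Uniqueness.} Let $\hat v$ be another $C^2$ solution with the same data, and let $Z=\hat U-U$. Evaluating the coefficients in the equation for $\hat v$ at $U$ produces an error $O(|Z|)$ on compact sets. Thus $Z_t+\cA(U)Z_x=O(|Z|)$ locally. The energy estimate for $Z^TS(U)Z$ on backward cones gives $Z=0$.

\emph{Bounds.} Let $P(t,x)=p(t,x-t)$ and $Q(t,x)=q(t,x+t)$. By \eqref{P1} and the Cauchy--Schwarz inequality, for $N\ge0$,
\begin{equation}\label{tails}
\sum_{|l|\ge N}\|P(t)\|_{H^1(I_l)}\le C\Big(\int_{|x|\ge N-1}m_-\Big)^{1/2},\quad
\sum_{|l|\ge N}\|Q(t)\|_{H^1(I_l)}\le C\Big(\eps\int_{|x|\ge N-1}m_+\Big)^{1/2}.
\end{equation}
Also $\partial_tP$ and $\partial_tQ$ are translates of $w$, so
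\begin{equation}\label{L1}
\int_0^\infty\big(\|\partial_tP\|_{L^1}+\|\partial_tQ\|_{L^1}\big)dt\le C\eps .
\end{equation}
We have $u_\eta=q$ and $u_\xi(t,x-t)=P(t,x)-f'(x/2)$. So (i) follows from \eqref{P1}, \eqref{P2}, \eqref{L1}, and \eqref{tails} with $N=0$.

\emph{Stability.} By \eqref{P2}, \eqref{tails} and the definition of $m_-$,
\[
\sup_t\cT_N(P(t))\le\delta_N+C\eps^{1/2},
\]
where $\delta_N\to0$ and $\delta_N$ does not depend on the perturbation. Take any sequence of data with $\eps\to0$ and any sequence of times. Then Lemma \ref{Xfacts} applies to $P-f'(\cdot/2)$, which proves (ii).

\emph{Scattering.} By \eqref{L1}, $P(t)$ and $Q(t)$ converge in $L^1$ as $t\to\infty$. They are bounded in $X$, and their tails $\cT_N$ tend to zero uniformly in $t$, by \eqref{P2} and \eqref{tails}. The limits obey the same bounds by lower semicontinuity. Lemma \ref{Xfacts} gives convergence in $X$, which is (iii).
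\end{proof}

\section{Proof of Theorem \ref{converse}}\label{instab}

Auxiliary symbols from Sections \ref{prelim} and \ref{stab} are reassigned here. The unknown is $v=(y,z,G,\chi)$, where $y,z\in\R^2$, $G$ is a symmetric $2\times2$ matrix, and $\chi\in\R$. Superscripts on vectors denote components. Put
\[
\sigma=\diag(1,-1),\qquad \beta=y^1_\xi+y^2_\xi,\qquad E=\exp(\beta\sigma).
\]
The system is
\begin{equation}\label{bad}
\begin{gathered}
G_{\xi\eta}=0,\qquad \chi_{\xi\eta}=0,\qquad y_{\xi\eta}=G_\eta\,y_{\xi\xi},\\
E^2z_{\xi\eta}=\big(EG_\xi E+\chi_\xi z^1_\eta E^2\big)z_{\eta\eta}+\beta E^2\sigma z_\eta .
\end{gathered}
\end{equation}
Each $A_i$ has a single nonzero diagonal block. These blocks are $I-E^2$, $EG_\xi E+\chi_\xi z_\eta^1E^2$ and $G_\eta$, respectively, so the system is admissible. Along the wave $y=(\phi(\xi),0)$, $z=0$, $G=0$, $\chi=0$, we have $A_2=0$ and $E^2=\exp(2\phi'\sigma)$. Hence \eqref{hyp} holds.

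\subsection{A Spreading Lemma}

\begin{lem}\label{spread}
Let $\gamma_0:\R\to\R$ be continuous, with $\sum_l\|\gamma_0\|_{L^2(I_l)}=\infty$, and let $\eps,H>0$. There are $N\ge1$ and orthogonal projections $\Pi_1,\dots,\Pi_{2N}$ of $\R^2$ with the following property. If $\tau g=g(\cdot+\eps/N)$ and
\[
\cU=(I-\Pi_{2N}+\tau\Pi_{2N})\cdots(I-\Pi_1+\tau\Pi_1),\qquad (\gamma^1,\gamma^2)=\cU(\gamma_0,0),
\]
then $\int_\R|\gamma^1+\gamma^2|>H$.
\end{lem}

\begin{proof}
The Fej\'er polynomial $K(Z)=\frac1{2N}\sum_{|k|<N}(1-\frac{|k|}N)Z^k$ is nonnegative on the unit circle. It satisfies $\sum_\varpi K(\varpi Z)=1$, where $\varpi$ runs over the $2N$-th roots of unity. Let $P(Z)=\sum_\varpi\pm K(\varpi Z)$, with independent random signs. Then $|P|\le1$ on the circle. By Khintchine's inequality and orthogonality of characters,
\[
\mathbb E\,|P(\tau)\gamma_0(x)|\ge c\Big(\sum_\varpi|K(\varpi\tau)\gamma_0(x)|^2\Big)^{1/2}
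=c\Big(\frac1{2N}\sum_{|k|<N}\big(1-\tfrac{|k|}N\big)^2\big|\gamma_0\big(x+\tfrac{k\eps}N\big)\big|^2\Big)^{1/2}.
\]
As $N\to\infty$, the right side tends to $c\big(\frac12\int_{-1}^1(1-|s|)^2|\gamma_0(x+\eps s)|^2ds\big)^{1/2}$. By hypothesis this is not integrable in $x$. So, by Fatou's lemma, $\|P(\tau)\gamma_0\|_{L^1}>4H$ for some $N$ and some choice of signs.

Taking the real parts, or the imaginary parts, of the coefficients of $P$ preserves the bound $|P|\le1$. After doing so and multiplying by $Z^N$, we have a real polynomial $P$ of degree at most $2N$ with $|P|\le1$ on the circle and $\|P(\tau)\gamma_0\|_{L^1}>2H$. By the Fej\'er--Riesz theorem, there is a real polynomial $Q$ of degree at most $2N$ with $|P|^2+|Q|^2=1$ on the circle.

We now use the lattice factorization known from filter banks \cite{VH}. Suppose that $\mathbf P=\sum_{k=0}^dc_kZ^k$, with $c_k\in\R^2$ and $d\ge1$, has unit length on the circle. The coefficient of $Z^d$ in $|\mathbf P|^2$ gives $c_0\cdot c_d=0$. Let $\Pi$ be the orthogonal projection onto the span of $c_d$. Then $(I-\Pi+Z^{-1}\Pi)\mathbf P$ is a polynomial of degree at most $d-1$, again of unit length. By induction,
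\[
(P,Q)=(I-\Pi_{2N}+Z\Pi_{2N})\cdots(I-\Pi_1+Z\Pi_1)\,\mathbf e
\]
for a unit vector $\mathbf e\in\R^2$.

Conjugate all the $\Pi_i$ by the rotation that takes $\mathbf e$ to $(1,0)$. Then $|(\gamma^1,\gamma^2)|\ge|P(\tau)\gamma_0|$ pointwise, so one of $\gamma^1\pm\gamma^2$ has $L^1$ norm greater than $H$. A further conjugation by $\sigma$ changes the sign of $\gamma^2$ if necessary.
\end{proof}

\subsection{Construction of the Perturbation}

Let $\eps>0$ be small, and define $H$ by $e^H=\eps^{-3}$. In the rest of the proof, $C$ depends only on $\phi$ and on fixed cutoff functions. Prescribing $u_0',u_1$ is the same as prescribing $u_\xi,u_\eta$ at $t=0$. We choose the latter in $C_c^\infty$, with $X$ norms at most $C\eps$, and we suppose that a global $C^2$ solution exists. The components $G$ and $\chi$ are free waves, so $G_\xi,\chi_\xi$ are given functions of $\xi$ and $G_\eta$ is a given function of $\eta$. We take $\chi_\eta=0$, and we do not perturb the data for $y$.

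\medskip\noindent\emph{Step 1: spreading the profile.}
Let $\gamma_0=\phi'+\phi''$. Since $\phi'$ is bounded, $\phi'(x)=\int_0^\infty e^{-s}\gamma_0(x-s)\,ds$. If $\sum_l\|\gamma_0\|_{L^2(I_l)}$ were finite, this formula would give $\phi'\in\ell^1H^1$. So Lemma \ref{spread} applies. Choose $b>0$ with $\int_{-b}^b|\gamma^1+\gamma^2|>H$, and set
\[
\eta_1=b+2N+1,\qquad a=-\eta_1,\qquad G_\eta=\frac\eps N\sum_{i=1}^{2N}\zeta(\eta-b-i)\,\Pi_i .
\]
Then $G_\eta$ is supported in $b<\eta<\eta_1$, and $\|G_\eta\|_X\le C\eps$.

The function $p=y_\xi$ solves $p_\eta=G_\eta p_\xi$, that is, $(I-G_\eta)p_t=(I+G_\eta)p_x$. For small $\eps$ this is a linear symmetric hyperbolic system. So $p$ is smooth and does not depend on the choices made below.

In the region $\eta\ge\eta_1$, $p$ depends only on $\xi$, and we write $\beta=\beta(\xi)$ there. For $\xi\le a$ we have $\beta=\phi'$. On the half-line $\eta=b$, $\xi\ge-b$, we have $p=(\phi',0)$, and crossing the $i$-th bump of $G_\eta$ applies the operator $I-\Pi_i+\tau\Pi_i$. Hence
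\[
p=\cU(\phi',0)\qquad\text{for }\xi\ge-b,\ \eta\ge\eta_1 .
\]
The operator $\cU$ is an isometry of $H^1(\R;\R^2)$, and $(\cU g)(\xi)$ depends only on the values of $g$ on $[\xi,\xi+2\eps]$. By a cutoff and the Sobolev embedding, $|\cU(\phi',0)|\le C$. Also, $\cU$ commutes with differentiation. With $\gamma=\beta+\beta'$, we conclude that
\begin{equation}\label{beta}
\int_a^b|\gamma|>H,\qquad |\beta|\le C\quad\text{outside }(a,b).
\end{equation}

\medskip\noindent\emph{Step 2: amplifying a pulse.}
By approximating $\frac\pi2\mathbf 1_{\{\gamma<0\}}$, choose $\theta\in C_c^\infty(a,b)$ with $\int_a^b\gamma\cos2\theta>H$. Let
\[
\mathbf r=(\cos\theta,\sin\theta),\qquad \mathbf n=(-\sin\theta,\cos\theta),\qquad G_\xi=\alpha(\xi)\,\mathbf n\mathbf n^T,\qquad \chi_\xi=\eps\zeta(\xi-b).
\]
Here $\alpha\in C_c^\infty(a,b)$ is nonnegative, positive on the support of $\theta$, and so small that $\|G_\xi\|_X\le\eps$ and $\int\alpha\le\frac12$.

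Fix $\psi\in C_c^\infty(-1,1)$ with $\psi'(0)=1$. Let $\eta_*=\eta_1+2$ and $s=(\eta-\eta_*)/\delta$, where $0<\delta<1$ is chosen last. At $t=0$ we prescribe
\[
z_\xi=0,\qquad z_\eta=\eps\delta\,\psi'(s)\exp\Big(-\phi'(a)-\int_{-\eta}^a\phi'\Big)\,(1,0).
\]
The function $\delta\psi'(s)$ is bounded in $X$ uniformly in $\delta$, because $\Delta_h(\psi''(s))\le C\min(h/\delta,\delta/h)^{1/2}$. The exponential factor has $C^2$ norm at most $C$ on $|\eta-\eta_*|\le1$. So these data have $X$ norm at most $C\eps$.

For $\eta\ge\eta_1$, the function $q=z_\eta$ satisfies
\begin{equation}\label{qeq}
q_\xi=E^{-1}G_\xi E\,q_\eta+\chi_\xi q^1q_\eta+\beta\sigma q .
\end{equation}
For $\xi\le a$ this is $q_\xi=\phi'\sigma q$. Thus $\tilde q=Eq$ solves, for $a\le\xi\le b$,
\begin{equation}\label{tq}
\tilde q_\xi=\alpha\,\mathbf n\mathbf n^T\tilde q_\eta+\gamma\sigma\tilde q,\qquad \tilde q|_{\xi=a}=\eps\delta\,\psi'(s)\,(1,0).
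\end{equation}
This system is symmetric hyperbolic with $\xi$ as time, and signals travel a distance at most $\int\alpha\le\frac12$ in $\eta$. So for $|\eta-\eta_*|\le1$, the function $\tilde q$ agrees with the solution of \eqref{tq} on $[a,b]\times\R$.

We compare that solution with
\[
\tilde q_{\rm app}=\eps\delta A(\xi)\Big(\psi'(s)\,\mathbf r+\delta\,\frac{\theta'+\gamma\sin2\theta}{\alpha}\,\psi(s)\,\mathbf n\Big),\qquad A(\xi)=\exp\int_a^\xi\gamma\cos2\theta,
\]
where the quotient is zero off the support of $\theta$. The two agree at $\xi=a$. We have $\mathbf r'=\theta'\mathbf n$ and $\sigma\mathbf r=\cos2\theta\,\mathbf r-\sin2\theta\,\mathbf n$. Hence the terms of order $1$ and $\delta$ cancel when $\tilde q_{\rm app}$ is inserted in \eqref{tq}. The remainder is $\delta^2\psi(s)$ times a smooth function of $\xi$ that does not depend on $\delta$. Its $H^1_\eta$ norm is $O(\delta^{3/2})$; here and below, $O(\cdot)$ may depend on everything except $\delta$. The $H^1$ energy estimate and the Sobolev embedding give
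\begin{equation}\label{out}
q^1(b,\eta)=\eps\delta\,e^{-\beta(b)}A(b)\,\psi'(s)+O(\delta^{3/2})\quad\text{for }|\eta-\eta_*|\le1,\qquad A(b)>\eps^{-3}.
\end{equation}

\subsection{Conclusion of the Proof}

For $b\le\xi\le b+1$ and $\eta\ge\eta_1$, the first component of \eqref{qeq} is the Burgers-type equation
\[
q^1_\xi=\chi_\xi\,q^1q^1_\eta+\beta q^1 .
\]
Its characteristic from $(b,\bar\eta)$ reaches $\xi=b+1$ at $\eta=\bar\eta-k\,q^1(b,\bar\eta)$, where
\[
k=\int_b^{b+1}\chi_\xi\exp\Big(\int_b^\xi\beta\Big)d\xi\ge\frac\eps C
\]
by \eqref{beta}. Consider the characteristics from $\bar\eta=\eta_*$ and $\bar\eta=\eta_*-\delta$. They stay within $O(\delta)$ of $\eta_*$, hence in $\eta\ge\eta_1$. Their signed separation is $\delta$ at $\xi=b$. By \eqref{out}, at $\xi=b+1$ it is
\[
\delta\big(1-k\eps e^{-\beta(b)}A(b)\big)+O(\delta^{3/2})\le\delta\Big(1-\frac1{C\eps}\Big)+O(\delta^{3/2}).
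\]
This is negative if $\eps$ is small and then $\delta$ is small. So the two characteristics cross, which is impossible when $q^1$ is $C^1$. Theorem \ref{converse} is proved. \qed

\subsection{Proof of Proposition \ref{easy}}

(a) Take the system $\chi_{\xi\eta}=0$, $z_{\xi\eta}=\chi_\xi z_\eta z_{\eta\eta}$ for two scalars, and the wave with $\chi_\xi=\zeta(\xi-1)$, $z=0$. At $t=0$ prescribe $z_\xi=0$ and $z_\eta=g(\eta)$, with $g\in C_c^\infty(-1,1)$. Between $\xi=1$ and $\xi=2$, the characteristics of the equation for $z_\eta$ map $\eta$ to $\eta-g(\eta)$. They cross if $\max g'>1$. Since $H^{3/2}$ does not embed in $W^{1,\infty}$, such $g$ can be arbitrarily small in $H^{3/2}$.

(b) For the classical example $v_{\xi\eta}=v_\xi v_\eta$, the function $e^{-v}$ is a free wave. With $u_0=0$ we get $e^{-v(t,0)}=1-\frac12\int_{-t}^tu_1$, so there is no global solution if $\int u_1=3$. The functions $u_1=\frac3N\sum_{i=1}^N2^{-i}\zeta(2^{-i}x-1)$ have this integral, and $\|\langle x\rangle^{1/2}u_1\|_{H^k}\le C_kN^{-1/2}$.

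(c) Take $\chi_{\xi\eta}=0$, $z_{\xi\eta}=\chi_\xi(z_{\xi\eta}-z_{\eta\eta}+z_\eta^2)$, and a wave with $z=0$, $\chi'\in C_c^\infty$ and $0\le\chi'\le\chi'(0)=1$. Then $I-A_1-A_2=I$ and $I-A_1\ge0$. Perturb only $z$. On the line $\xi=0$ the equation becomes $z_{\eta\eta}=z_\eta^2$. So $z_\eta$ blows up whenever it is positive at the origin. \qed

\begin{thebibliography}{99}

\bibitem{AW} L.~E. Abbrescia and W.~W.~Y. Wong, \emph{Geometric analysis of $1+1$ dimensional quasilinear wave equations}, arXiv:1912.04692.

\bibitem{Alinhac} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{AZ} J. Anderson and S. Zbarsky, \emph{Stability and instability of traveling wave solutions to nonlinear wave equations}, Int. Math. Res. Not. 2023, no.~1, 95--184.

\bibitem{Bressan} A. Bressan, \emph{Contractive metrics for nonlinear hyperbolic systems}, Indiana Univ. Math. J. 37 (1988), 409--421.

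\bibitem{CS} L.~D. Cha and A. Shao, \emph{Global stability of traveling waves for $(1+1)$-dimensional systems of quasilinear wave equations}, arXiv:2008.09991.

\bibitem{CDGS} F. Colombini, E. De Giorgi and S. Spagnolo, \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 6 (1979), 511--559.

\bibitem{Glimm} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem{John} F. John, \emph{Formation of singularities in one-dimensional nonlinear wave propagation}, Comm. Pure Appl. Math. 27 (1974), 377--405.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{LQ} C. Liu and P. Qu, \emph{Existence and stability of traveling wave solutions to first-order quasilinear hyperbolic systems}, J. Math. Pures Appl. 100 (2013), 34--68.

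\bibitem{LYY} G.~K. Luli, S. Yang and P. Yu, \emph{On one-dimension semi-linear wave equations with null conditions}, Adv. Math. 329 (2018), 174--188.

\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{Rauch} J. Rauch, \emph{BV estimates fail for most quasilinear hyperbolic systems in dimensions greater than one}, Comm. Math. Phys. 106 (1986), 481--484.

\bibitem{Shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{VH} P.~P. Vaidyanathan and P.-Q. Hoang, \emph{Lattice structures for optimal design and robust implementation of two-channel perfect-reconstruction QMF banks}, IEEE Trans. Acoust. Speech Signal Process. 36 (1988), 81--94.

\bibitem{Zha} D. Zha, \emph{On one-dimension quasilinear wave equations with null conditions}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1912.05116.

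\bibitem{Zhou04} Y. Zhou, \emph{Global classical solutions to quasilinear hyperbolic systems with weak linear degeneracy}, Chinese Ann. Math. Ser. B 25 (2004), 37--56.

\bibitem{Zhou22} Y. Zhou, \emph{$(1+2)$-dimensional radially symmetric wave maps revisit}, Chinese Ann. Math. Ser. B 43 (2022), 785--796.

\end{thebibliography}

\end{document}
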